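\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title[Alexandrov--Fenchel inequalities for hypersurfaces of revolution]{The Alexandrov--Fenchel inequalities for non-convex hypersurfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A07, 52A40, 53C42, 52A39}
\keywords{Minkowski inequality, Alexandrov--Fenchel inequalities, $k$-convex domains, total mean curvature, hypersurfaces of revolution}

\begin{abstract}
We prove the sharp quermassintegral inequalities for all $k$-convex domains of revolution, in every dimension and of every order. The domains need not be star-shaped or outward minimizing. The curvature assumption can be dropped if the $k$-th mean curvature is replaced by its absolute value. In particular, the round sphere uniquely minimizes total absolute mean curvature among closed immersed hypersurfaces of revolution of given area in $\R^{n+1}$.
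\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Minkowski inequality states that, among convex bodies of given surface area, the ball has the least total mean curvature. It belongs to the chain of Alexandrov--Fenchel inequalities between quermassintegrals, for which we refer to Chapter 7 of \cite{S14}. These quantities make sense for any smooth domain, and it is a long-standing question how much convexity the inequalities require.

Let $n\ge2$ and let $\Sigma$ be a closed $C^2$ hypersurface in $\R^{n+1}$. Denote by $H_i$ the $i$-th elementary symmetric function of its principal curvatures divided by $\binom ni$, and put
\begin{equation}
I_i=\frac1{|S^n|}\int_\Sigma H_i\,dA,\qquad J_i=\frac1{|S^n|}\int_\Sigma |H_i|\,dA.
\end{equation}
By a \emph{domain} we mean a nonempty bounded open set $\Omega$ with $C^2$ boundary. For $\Sigma=\partial\Omega$ we use the outer normal and set $I_{-1}=|\Omega|/|B^{n+1}|$. A ball of radius $\rho$ has $I_i=\rho^{n-i}$. A hypersurface, or the domain it bounds, is \emph{$k$-convex} if $H_1,\dots,H_k\geq0$.

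\smallskip
\noindent\textbf{The Quermassintegral Problem} (see \cite{Tr,GL,CW}) \textit{Let $1\le k\le n-1$. Does every $k$-convex domain in $\R^{n+1}$ satisfy
\begin{equation}\label{AF}
I_{k-1}^{\frac1{n-k+1}}\le I_k^{\frac1{n-k}},
\end{equation}
with equality only for balls?}
\smallskip

Trudinger \cite{Tr} proposed a proof, but it is incomplete, as discussed in \cite{GL}. The basic positive result was obtained by a curvature flow.

\begin{thm}[P. Guan and J. Li \cite{GL}]\label{GLthm}
Inequality \eqref{AF} holds for smooth $k$-convex star-shaped domains.
\end{thm}

Li \cite{Li} extended this to spiral-star-shaped domains. Chang and Wang \cite{CW} proved \eqref{AF} up to a constant for $(k+1)$-convex domains. For $k=1$, the inequality holds for outward minimizing domains by a theorem of Huisken; see \cite{GL,AFM}. Brendle's inequality \cite{Br} bounds the area of any closed hypersurface by $J_1$, but with a constant that is not attained by spheres. Very recently, Fogagnolo and Mazzieri \cite{FM}, and Li and Li \cite{LL1}, proved the sharp inequality $I_0\le J_1^2$ in $\R^3$. The case $k=n-1$ is studied in \cite{LL2}. In $\R^4$ and above, even the case $k=1$ is listed as open in \cite{FM}.

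Hypersurfaces of revolution have served as the main test for the problem. Dalphin, Henrot, Masnou and Takahashi \cite{DHMT} proved $I_0\le J_1^2$ for axially symmetric spheres in $\R^3$. Li, Wan and Zhang obtained an analogue for $k=n-1$ in a class of axially symmetric hypersurfaces; see the account in \cite[Section 1]{FM}. For $k=1$ in higher dimensions, Glaudo \cite{Gl} treated domains of revolution that are $C^1$-close to a ball, and Harvie \cite{Ha} treated mean-convex spheres of revolution with sufficiently thick necks. On the other hand, Chodosh, Eichmair and Koerber \cite{CEK} showed that \eqref{AF} can fail for axially symmetric surfaces near the round sphere when $H_1$ changes sign.

A domain of revolution may have arbitrarily thin necks, overhanging parts, cavities and toroidal boundary components. Our main result places no restriction on these features.

\begin{thm}\label{main}
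Let $1\le k\le n-1$ and $j=n-k$. Let $\Sigma$ be the boundary of a domain in $\R^{n+1}$ that is invariant under the rotations about a line, and let $R$ be the largest distance from a point of $\Sigma$ to this line. Then
\begin{equation}\label{linear}
(j+1)R\,J_k-j\,I_{k-1}\ge R^{j+1}.
\end{equation}
Consequently,
\begin{equation}\label{sharp}
I_{k-1}\le J_k^{\frac{j+1}{j}},
\end{equation}
with equality if and only if $\Sigma$ is a round sphere. If $k$ is odd, the same conclusions hold for every closed immersed $C^2$ hypersurface of revolution.
\end{thm}

In particular, writing $H=nH_1$, every closed immersed hypersurface of revolution satisfies
\begin{equation}\label{Mink}
\int_\Sigma|H|\,dA\ge n\,|S^n|^{\frac1n}\,|\Sigma|^{\frac{n-1}n}.
\end{equation}
We also obtain a complete answer to the Quermassintegral Problem for domains of revolution.

\begin{cor}\label{chain}
Let $1\le k\le n-1$. Every $k$-convex domain of revolution in $\R^{n+1}$ satisfies
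\begin{equation}
I_{-1}^{\frac1{n+1}}\le I_0^{\frac1n}\le I_1^{\frac1{n-1}}\le\dots\le I_k^{\frac1{n-k}}.
\end{equation}
Equality at any step holds only for balls.
\end{cor}

The case $k=n-1$ overlaps with the works cited above. To our knowledge, all the cases $1\le k\le n-2$ are new, including \eqref{Mink} in $\R^4$ and above. For convex bodies of revolution, linear inequalities involving the equatorial radius, such as \eqref{linear}, are classical; see \cite{BF,Had}. Proposition \ref{channel} extends \eqref{sharp} to a class of hypersurfaces without symmetry, which includes capped tubes of variable radius around curved arcs.

Let us compare our method with the earlier ones. The flow used for Theorem \ref{GLthm} can become singular at a thin neck, and its weak version for $k=1$ sees only the outward minimizing hull. In \cite{FM}, the area lost in passing to a hull is recovered from the case $k=1$ of the Hsiung--Minkowski formula \cite{Hs},
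\begin{equation}\label{HM}
\int_\Sigma H_{k-1}\,dA=\int_\Sigma (x\cdot\nu)\,H_k\,dA.
\end{equation}
The weight $x\cdot\nu$ is bounded by the circumradius, which in $\R^3$ is controlled by $J_1$ for connected domains. As pointed out in \cite{FM}, thin elongated bodies rule out such control in higher dimensions.

We keep the idea of bounding the weight by a radius, but we change the formula. In Section \ref{formula} we replace $x\cdot\nu$ by a weight that depends nonlinearly on the normal and is invariant under translations along the axis. It is bounded by $\frac{j+1}jR$, however long the hypersurface is. This already shows that the left side of \eqref{linear} is nonnegative. To gain the term $R^{j+1}$, we touch $\Sigma$ from above and from below by hypersurfaces with $H_k=0$ and integrate over the contact points, in the spirit of the Alexandrov--Bakelman--Pucci method.

We do not solve the Quermassintegral Problem for general domains. The step that requires symmetry is discussed before Conjecture \ref{conj}.

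\section{Preliminaries}

Throughout, $1\le k\le n-1$ is fixed, and
\begin{equation}
j=n-k,\qquad \alpha=\frac nj>1.
\end{equation}
We write $\R^{n+1}=\R^n\times\R$ and take $\{0\}\times\R$ as the axis.

A \emph{profile} $\Gamma$ is a nonempty finite family of unit speed $C^2$ curves $s\mapsto(r(s),z(s))$ in the half-plane $\{r>0\}$. Each curve is either closed, or defined on an open interval with $r\to0$ at both ends. The curves may intersect, and points of $\Gamma$ are understood as parameter values. For every $a>0$, the part of $\Gamma$ where $r\ge a$ is compact. We put $R=\max_\Gamma r$.

Define the $C^1$ angle $\theta$, modulo $2\pi$, by
\begin{equation}\label{angle}
r'=-\sin\theta,\qquad z'=\cos\theta.
\end{equation}
Rotating $\Gamma$ gives the hypersurface $(r\omega,z)$, $\omega\in S^{n-1}$, with unit normal $(\omega\cos\theta,\sin\theta)$. Apart from finitely many points on the axis, every closed hypersurface of revolution arises in this way. For the boundary of a domain we orient the curves so that this normal is the outer one.

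The principal curvatures are $\theta'$, once, and $\cos\theta/r$, repeated $n-1$ times. The area element is $r^{n-1}ds\,d\omega$. We therefore set
\begin{equation}\label{m}
m_i=nr^{n-1}H_i=(n-i)\,r^{n-i-1}\cos^i\theta+i\,r^{n-i}\cos^{i-1}\theta\;\theta'.
\end{equation}
Here and below, terms with coefficient zero are omitted. With $c_n=n\int_{-\pi/2}^{\pi/2}\cos^{n-1}t\,dt$, we have
\begin{equation}\label{IJ}
I_i=\frac1{c_n}\int_\Gamma m_i\,ds,\qquad J_i=\frac1{c_n}\int_\Gamma|m_i|\,ds.
\end{equation}
We use \eqref{IJ} as the definition of $I_i$ and $J_i$ for an arbitrary profile.

From \eqref{angle} and \eqref{m},
\begin{equation}\label{flux}
\big(r^j\cos^k\theta\big)'=-m_k\sin\theta.
\end{equation}
This well-known identity underlies Firey's solution of the Christoffel--Minkowski problem for bodies of revolution \cite{Fi}, and the description of rotational hypersurfaces with $H_k=0$ in \cite{HL}. We call
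\begin{equation}
\Phi=r^j|\cos\theta|^k
\end{equation}
the \emph{flux} of the profile.

Reversing the orientation multiplies $H_{k-1}$ by $(-1)^{k-1}$. For even $k$ we therefore need some control of the normal.

\begin{defi}\label{adm}
A profile is \emph{admissible} if $m_{k-1}$ and $m_k$ are integrable and at least one of the following holds:
\begin{itemize}
\item[(a)] $k$ is odd;
\item[(b)] it generates the boundary of a domain, with the outer normal;
\item[(c)] $\cos\theta\ge0$ everywhere.
\end{itemize}
\end{defi}

\section{A Minkowski Formula with Bounded Weight}\label{formula}

We begin with two auxiliary functions. They are deformations of the sine and the cosine, to which they reduce when $\alpha=1$.

\begin{lem}\label{functions}
There are an odd $C^1$ function $g$ and an even continuous function $\ell$ on $\R$, both changing sign under $\theta\mapsto\theta+\pi$, such that
\begin{equation}\label{gl}
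g'=\alpha\ell,\qquad \ell(\theta)\cos\theta+g(\theta)\sin\theta=1.
\end{equation}
Moreover, $|\ell(\theta)|\le1$, with equality only if $\sin\theta=0$. On $(-\frac\pi2,\frac\pi2)$, the function $g(\theta)\cos^{-\alpha}\theta$ is strictly increasing, and
\begin{equation}\label{L}
\big(\ell(\theta)\cos^{1-\alpha}\theta\big)'=-g(\theta)\cos^{1-\alpha}\theta.
\end{equation}
\end{lem}

\begin{proof}
For $|\theta|<\frac\pi2$, define
\begin{equation}
g(\theta)=\alpha\cos^\alpha\theta\int_0^\theta\frac{dt}{\cos^{\alpha+1}t},\qquad
\ell(\theta)=\frac{1-g(\theta)\sin\theta}{\cos\theta}.
\end{equation}
On this interval, the parities, the relations \eqref{gl} and the monotonicity are immediate. Differentiating $\ell$ gives
\begin{equation}
\ell'=-(\alpha-1)\,\ell\tan\theta-g,
\end{equation}
which is equivalent to \eqref{L}. It follows that
\begin{equation}
\Big(\ell^2+\frac{g^2}\alpha\Big)'=-2(\alpha-1)\,\ell^2\tan\theta.
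\end{equation}
Since $\ell(0)=1$ and $g(0)=0$, we obtain $\ell^2+g^2/\alpha\le1$. Thus $|g|\le\sqrt\alpha$. Also $|\ell(\theta)|<1$ for $\theta\ne0$, because $g(\theta)\ne0$ there.

Next, integrating \eqref{L},
\begin{equation}
\ell(\theta)=\cos^{\alpha-1}\theta-\int_0^\theta g(t)\Big(\frac{\cos\theta}{\cos t}\Big)^{\alpha-1}dt.
\end{equation}
As $\alpha>1$, dominated convergence shows that $\ell\to0$ when $\theta\to\pm\frac\pi2$. By \eqref{gl}, $g\to\pm1$ and $g'\to0$. Hence the rules $g(\theta+\pi)=-g(\theta)$ and $\ell(\theta+\pi)=-\ell(\theta)$ extend $g$ to a $C^1$ function and $\ell$ to a continuous function on $\R$. The relations \eqref{gl} and the bound on $\ell$ are preserved by this extension.
\end{proof}

The following identity is our substitute for \eqref{HM}.

\begin{prop}\label{identity}
Every admissible profile satisfies
\begin{equation}\label{new}
j\int_\Gamma m_{k-1}\,ds=(j+1)\int_\Gamma r\,\ell(\theta)\,m_k\,ds.
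\end{equation}
\end{prop}

\begin{proof}
Consider the $C^1$ function $P=j\,r^{j+1}g(\theta)\cos^{k-1}\theta$ on $\Gamma$, and write $c=\cos\theta$. By \eqref{gl}, we have $-g\sin\theta=\ell c-1$ and $j\,dg/d\theta=n\ell$. Therefore,
\begin{equation}
P'=j(j+1)\,r^jc^{k-1}(\ell c-1)+r^{j+1}\Big(j(k-1)\,c^{k-2}(\ell c-1)+n\,\ell c^{k-1}\Big)\theta'.
\end{equation}
We collect the terms containing $\ell$ and use $j(k-1)+n=k(j+1)$. This gives
\begin{equation}
\begin{split}
P'&=(j+1)\,r\ell\,\big(jr^{j-1}c^k+kr^jc^{k-1}\theta'\big)-j\big((j+1)r^jc^{k-1}+(k-1)r^{j+1}c^{k-2}\theta'\big)\\
&=(j+1)\,r\ell\,m_k-j\,m_{k-1}.
\end{split}
\end{equation}
On a closed curve $P$ is periodic. On any other curve of $\Gamma$ it tends to $0$ at both ends, since $g$ is bounded. Thus $\int_\Gamma P'\,ds=0$.
\end{proof}

\section{Sliding Catenoids and the Estimate at Contact Points}

By Proposition \ref{identity}, the left side of \eqref{linear} is a multiple of the integral of
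\begin{equation}\label{D}
D=R\,|m_k|-r\,\ell(\theta)\,m_k.
\end{equation}
By Lemma \ref{functions}, $D\ge0$ on all of $\Gamma$. We will improve this bound on the two disjoint Borel sets
\begin{equation}
E_\pm=\big\{\,\pm\sin\theta\cos\theta>0,\ \ \cos^{k-1}\theta>0,\ \ m_k\cos\theta\ge0\,\big\}\subset\Gamma.
\end{equation}
First we show that these sets are large, in the sense that the flux takes almost every possible value on each of them.

\begin{lem}\label{sliding}
Let $\Gamma$ be admissible. Then each of $\Phi(E_+)$ and $\Phi(E_-)$ contains almost every point of $(0,R^j)$.
\end{lem}

\begin{proof}
Reflecting $z\mapsto-z$ and reversing the parameter replaces $\theta$ by $-\theta$. This preserves $m_k$, $\Phi$ and admissibility, and it interchanges $E_+$ and $E_-$. So we only consider $E_+$. By Sard's theorem, it is enough to prove that $a^j\in\Phi(E_+)$ for every regular value $a\in(0,R)$ of the function $r$.

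For $t\ge a$, define $\beta(t)\in[0,\frac\pi2)$ and $Z(t)$ by
\begin{equation}\label{catenoid}
t^j\cos^k\beta(t)=a^j,\qquad Z(t)=\int_a^t\cot\beta(\tau)\,d\tau.
\end{equation}
Near $a$, the function $\beta(t)$ is comparable to $\sqrt{t-a}$. Hence $Z$ is finite and is also comparable to $\sqrt{t-a}$ there. By \eqref{flux}, the level curves of
\begin{equation}
f(r,z)=z+Z(r)
\end{equation}
generate hypersurfaces with $H_k=0$. They are half-catenoids with neck radius $a$.

Let $s_0$ be a point at which $f$ attains its maximum over the compact set $\Gamma\cap\{r\ge a\}$. Suppose that $r(s_0)=a$. Then $r'(s_0)\ne0$. Moving a small distance $\varepsilon$ in the direction of increasing $r$ raises $Z$ by at least a multiple of $\sqrt\varepsilon$, while $z$ changes by at most $\varepsilon$. This contradicts maximality, so $r(s_0)>a$.

Near $s_0$, with $\beta=\beta(r(s))$, we have
\begin{equation}\label{df}
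\frac{df}{ds}=\cos\theta-\cot\beta\,\sin\theta=\frac{\sin(\beta-\theta)}{\sin\beta}.
\end{equation}
Thus $\theta\equiv\beta$ modulo $\pi$ at $s_0$. At this point, therefore, $\sin\theta\cos\theta>0$ and $\Phi=a^j$.

We claim that $\cos^{k-1}\theta>0$ at $s_0$. This is clear in cases (a) and (c) of Definition \ref{adm}. In case (b), note that $f$ is increasing in $z$. Hence $s_0$ also gives the maximum of $f$ over the part of $\overline\Omega$ where $r\ge a$. The gradient $(\cot\beta,1)$ is then a positive multiple of the outer normal $(\cos\theta,\sin\theta)$, and so $\cos\theta>0$.

Finally, \eqref{catenoid} gives $\frac{d\beta}{dt}=\frac{j}{kt}\cot\beta$. Since $\cot\beta=\cot\theta$ at $s_0$, we get $\frac{d\beta}{ds}=-\frac{j\cos\theta}{kr}$ there. Differentiating \eqref{df} at the maximum,
\begin{equation}
0\ge\frac{d^2f}{ds^2}=-\frac{\operatorname{sgn}(\cos\theta)}{\sin\beta}\Big(\frac{j\cos\theta}{kr}+\theta'\Big).
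\end{equation}
Since $m_k=r^{j-1}\cos^{k-1}\theta\,(j\cos\theta+kr\theta')$, it follows that $m_k\cos\theta\ge0$. Hence $s_0\in E_+$.
\end{proof}

We now compare a point of $E_\pm$ with the point of the sphere of radius $R$ that has the same flux. On that sphere $r=R\cos\theta$, so $\Phi=R^j\cos^n\theta$. Accordingly, for $\varphi\in(0,R^j)$ we define $\vartheta(\varphi)\in(0,\frac\pi2)$ by
\begin{equation}\label{vartheta}
\varphi=R^j\cos^n\vartheta(\varphi).
\end{equation}

\begin{lem}\label{pointwise}
On $E_+\cup E_-$ we have
\begin{equation}\label{gain}
D\ge R\,g\big(\vartheta(\Phi)\big)\,|\Phi'|.
\end{equation}
If equality holds at a point where $m_k\ne0$, then $r=R|\cos\theta|$ at that point.
\end{lem}

\begin{proof}
Fix a point of $E_+\cup E_-$. Put $\vartheta=\vartheta(\Phi)$, and let $\beta\in(0,\frac\pi2)$ satisfy $\cos\beta=|\cos\theta|$. The symmetries of $\ell$ give $\ell(\theta)=\operatorname{sgn}(\cos\theta)\,\ell(\beta)$. Since $m_k\cos\theta\ge0$, this and \eqref{flux} imply
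\begin{equation}
D=\big(R-r\ell(\beta)\big)|m_k|,\qquad |\Phi'|=|m_k|\sin\beta.
\end{equation}
From $r^j\cos^k\beta=R^j\cos^n\vartheta$ we get $r=R\cos^\alpha\vartheta\,\cos^{1-\alpha}\beta$. The difference of the two sides of \eqref{gain} is therefore $R\,|m_k|\,w(\beta)$, where
\begin{equation}
w(t)=1-\cos^\alpha\vartheta\;\ell(t)\cos^{1-\alpha}t-g(\vartheta)\sin t.
\end{equation}
By \eqref{gl}, $w(\vartheta)=0$. By \eqref{L},
\begin{equation}
w'(t)=\cos^\alpha\vartheta\,\cos t\,\Big(\frac{g(t)}{\cos^\alpha t}-\frac{g(\vartheta)}{\cos^\alpha\vartheta}\Big).
\end{equation}
By Lemma \ref{functions}, this has the sign of $t-\vartheta$. Thus $w(\beta)\ge0$, with equality only if $\beta=\vartheta$. In that case $r=R\cos\beta$.
\end{proof}

\section{Proof of the Main Result}

We first prove the inequalities for profiles.

\begin{prop}\label{profiles}
Every admissible profile satisfies \eqref{linear} and \eqref{sharp}. If equality holds in \eqref{sharp}, then $\Gamma$ is a single semicircle centered on the axis.
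\end{prop}

\begin{proof}
The function $\Phi$ is $C^1$ near $E_\pm$, and $g>0$ on $(0,\frac\pi2)$. We combine the bound $D\ge0$ with Lemma \ref{pointwise}, and then apply the one-dimensional area formula and Lemma \ref{sliding}:
\begin{equation}\label{total}
\int_\Gamma D\,ds\ge\int_{E_+\cup E_-}R\,g\big(\vartheta(\Phi)\big)|\Phi'|\,ds\ge2R\int_0^{R^j}g\big(\vartheta(\varphi)\big)\,d\varphi.
\end{equation}
By \eqref{vartheta} and \eqref{gl}, the right side equals
\begin{equation}\label{constant}
R^{j+1}\int_{-\pi/2}^{\pi/2}\big(1-\ell(t)\cos t\big)\,n\cos^{n-1}t\,dt.
\end{equation}
To evaluate this integral, we apply Proposition \ref{identity} to the unit sphere, for which $r=\cos\theta$ and $m_{k-1}=m_k=n\cos^{n-1}\theta$. We find
\begin{equation}
\int_{-\pi/2}^{\pi/2}\ell(t)\,n\cos^nt\,dt=\frac{j}{j+1}\,c_n,
\end{equation}
so \eqref{constant} equals $c_nR^{j+1}/(j+1)$. Applying Proposition \ref{identity} to $\Gamma$, we obtain
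\begin{equation}
(j+1)R\,J_k-j\,I_{k-1}=\frac{j+1}{c_n}\int_\Gamma D\,ds\ge R^{j+1},
\end{equation}
which is \eqref{linear}. Young's inequality then gives \eqref{sharp}:
\begin{equation}\label{young}
j\,I_{k-1}\le(j+1)R\,J_k-R^{j+1}\le j\,J_k^{\frac{j+1}j}.
\end{equation}

Now suppose that equality holds in \eqref{sharp}. Then $J_k=R^j$ by \eqref{young}, and equality holds throughout \eqref{total}. Thus $D=0$ almost everywhere outside $E_+\cup E_-$, and \eqref{gain} is an equality almost everywhere on $E_+\cup E_-$.

Consider the open set $G=\{m_k\neq0\}$. At a point of $G$ where $D=0$, Lemma \ref{functions} forces $r=R$ and $\sin\theta=0$. Together with Lemma \ref{pointwise} and continuity, this shows that
\begin{equation}\label{onsphere}
r=\sigma R\cos\theta\quad\text{on }G,
\end{equation}
where $\sigma=\pm1$ is locally constant. Differentiating, we get $(1-\sigma R\theta')\sin\theta=0$ on $G$.

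At a point of $G$ with $\sin\theta\ne0$, all principal curvatures equal $\sigma/R$, so $|H_k|=R^{-k}$. At an interior point of $G\cap\{\sin\theta=0\}$ we have $\theta'=0$, so $|H_k|=\frac jnR^{-k}$. Points of these two kinds are dense in $G$, and $H_k=0$ outside $G$. The continuous function $|H_k|$ therefore takes at most three values, and it is constant on each curve of $\Gamma$.

Fix one curve. At a maximum of $r$ on it, we have $\cos\theta=\pm1$ and $\theta'\cos\theta=-r''\ge0$. Hence $m_k\ne0$ there, and the whole curve lies in $G$. The value $\frac jnR^{-k}$ would force $r\equiv R$, which is impossible for a curve of a profile. So $\theta'\equiv\sigma/R$. By \eqref{onsphere}, the curve is a semicircle of radius $R$ centered on the axis. Each such curve contributes $R^j$ to $J_k$, so there is only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The profile of $\Sigma$ is admissible by case (a) or (b) of Definition \ref{adm}, so Proposition \ref{profiles} applies. Round spheres give equality in \eqref{sharp}.
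\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}]
The first step is the classical isoperimetric inequality. For $1\le i\le k$ we have $J_i=I_i$, and the remaining steps follow from Theorem \ref{main} with $i$ in place of $k$.
\end{proof}

\begin{rmk}
On a cylinder of radius $R$ we have $m_k=jR^{j-1}$ and $m_{k-1}=(j+1)R^j$. Hence a cylinder of any length, closed by two hemispheres, gives equality in \eqref{linear}. By smooth approximation, \eqref{linear} cannot be improved even for very long convex bodies.
\end{rmk}

Proposition \ref{profiles} also applies when the axis is bent. Call a $C^2$ immersed $n$-sphere a \emph{channel sphere} if, apart from two points, it has a regular parametrization and a unit normal of the form
\begin{equation}
F(t,\omega)=\gamma(t)+r(t)\,U(t)\omega,\qquad \nu(t,\omega)=\cos\theta(t)\,U(t)\omega+\sin\theta(t)\,T(t).
\end{equation}
Here $t$ ranges over an open interval, $\omega\in S^{n-1}$, the map $U(t)\colon\R^n\to\R^{n+1}$ is a linear isometry, and $T(t)$ is a unit vector orthogonal to its image. All these data are $C^1$, $r>0$, and $r\to0$ at both ends of the interval. Such hypersurfaces arise as envelopes of one-parameter families of spheres.

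\begin{prop}\label{channel}
Let $\Sigma$ be a channel sphere, and suppose that $k$ is odd or that $\Sigma$ is $k$-convex. Then \eqref{sharp} holds, with equality only for round spheres.
\end{prop}

\begin{proof}
After composing $U(t)$ with a rotation of $\R^n$ depending on $t$, we may assume that $U^{\mathsf T}U'=0$. Then $U'\omega=-(\xi\cdot\omega)T$ and $T'=U\xi$ for some $\xi(t)\in\R^n$. Write $\gamma'=pT+Ub$.

The vector $e=-\sin\theta\,U\omega+\cos\theta\,T$ is tangent to $\Sigma$ and orthogonal to the spheres $t=\mathrm{const}$. Direct differentiation gives
\begin{equation}
F_t\cdot e=v+q\cdot\omega,\qquad \nu_t\cdot e=\theta'-\xi\cdot\omega,
\end{equation}
where $v=p\cos\theta-r'\sin\theta$ and $q=-b\sin\theta-r\xi\cos\theta$. Averaging the relation $F_t\cdot\nu=0$ over $\omega$ gives $r'\cos\theta+p\sin\theta=0$, and hence $r'=-v\sin\theta$. Since $F$ is regular, $v+q\cdot\omega$ never vanishes, so $|v|>|q|$. We reparametrize so that $v=1$. With $z'=\cos\theta$, the pair $(r,z)$ is then a profile $\Gamma$.

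The directions tangent to the spheres $t=\mathrm{const}$ are principal, with curvature $\lambda=\cos\theta/r$. Thus $e$ is also principal, with curvature $\kappa=(\theta'-\xi\cdot\omega)/(1+q\cdot\omega)$. The area element is $r^{n-1}(1+q\cdot\omega)\,dt\,d\omega$. It follows that
\begin{equation}
nH_i\,dA=r^{n-1}\Big((n-i)\lambda^i(1+q\cdot\omega)+i\lambda^{i-1}(\theta'-\xi\cdot\omega)\Big)dt\,d\omega.
\end{equation}
The average of this density over $\omega$ is $m_i$. Therefore the functions $m_i$ are integrable, and
\begin{equation}
I_{k-1}(\Sigma)=I_{k-1}(\Gamma),\qquad J_k(\Sigma)\ge J_k(\Gamma).
\end{equation}

If $k$ is odd, $\Gamma$ is admissible. If $k$ is even, then $nH_1=(n-1)\lambda+\kappa\ge0$ and $nH_2=\lambda(2nH_1-n\lambda)\ge0$. These inequalities force $\lambda\ge0$, so $\Gamma$ is admissible by case (c). Proposition \ref{profiles} now gives \eqref{sharp}.

If equality holds, then $\Gamma$ is a semicircle, and $r=\sigma R\cos\theta$ with $\sigma=\pm1$. The point $F-\sigma R\nu$ then depends only on $t$. Its derivative is orthogonal to $\nu(t,\omega)$ for every $\omega$, and these vectors span $\R^{n+1}$ for all but one value of $t$. So this point is fixed, and $\Sigma$ is a round sphere.
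\end{proof}

The essential use of symmetry is in Proposition \ref{identity}. On a hypersurface of revolution, only one principal curvature involves a derivative of the normal, and $H_k$ is an affine function of it. On a general hypersurface, differentiating a nonlinear function of the normal produces components of the second fundamental form that $H_k$ does not control. We do not know how to absorb these terms, even for $k=1$. Inequality \eqref{Mink} nevertheless supports a positive answer to the question raised in \cite{FM}.

\begin{conj}\label{conj}
For every $n\ge3$, inequality \eqref{Mink} holds for the boundary of every domain in $\R^{n+1}$, with equality only for balls.
\end{conj}

\end{document}
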